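\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{hyperref}

\newcommand{\Ga}{\mathbf{G}_{\rm a}}
\newcommand{\Gm}{\mathbf{G}_{\rm m}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{{\rm H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
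\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{TATE--SHAFAREVICH SETS OF SOLVABLE GROUPS OVER FINITELY GENERATED FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every solvable affine group scheme of finite type over the function field of a projective surface over a finite field has finite Tate--Shafarevich set. This is the two-dimensional analogue of Oesterl\'e's finiteness theorem. In every dimension, we prove the same for smooth solvable groups whose wound unipotent quotient has no nontrivial unirational subgroup. We also show that removing this last hypothesis for threefolds would prove the finiteness of their Chow groups of codimension two modulo $p$.
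\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a finitely generated field of characteristic $p>0$, and let $X$ be a normal projective variety over $\F_p$ with function field $K$. For an affine $K$-group scheme $G$ of finite type, consider the map
\[
\lambda_G\colon \HH^1(K,G)\longrightarrow \prod_v \HH^1(K_v,G),
\]
where $v$ runs over the prime divisors of $X$ and $K_v$ is the completion at $v$. Its kernel is the Tate--Shafarevich set $\Sha_X(G)$. When $X$ is a curve, $\lambda_G$ has finite fibers. This was proved by Oesterl\'e \cite[Ch.\,IV, \S2.6]{Oes} for smooth connected solvable groups and by Conrad \cite{Con} in general; the number field case is due to Borel and Serre \cite{BS}. Wound unipotent groups make the theorem delicate. In his study of translation-invariant line bundles, Rosengarten \cite[\S5]{Ros1} showed that it fails for forms of $\Ga$ of positive genus once a single place is left out.

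Much less is known in higher dimension. For reductive groups, finiteness of the fibers is the Properness Conjecture of A.\,Rapinchuk and I.\,Rapinchuk \cite[\S6]{RR2}. It is known for tori \cite[Thm.\,4.1]{RR1} (see \cite{RR3} for groups with toric identity component), and for certain classical groups over two-dimensional global fields \cite{CRR}. In characteristic $0$ unipotent groups cause no difficulty. In characteristic $p$ we know of no earlier finiteness theorem for a general wound unipotent group when $\dim X>1$. Indeed, for a curve over a global function field, using only the closed points of the curve, such a group can have infinite Tate--Shafarevich group \cite{Fam}.

Our main result settles the solvable case for surfaces.

\begin{theorem}
\label{main}
Suppose that $\dim X\le 2$. Let $G$ be an affine $K$-group scheme of finite type such that $(G_{\overline K})^0_{\rm red}$ is solvable. Then $\lambda_G$ has finite fibers. In particular, $\Sha_X(G)$ is finite.
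\end{theorem}

The group need not be smooth, connected or commutative, and there is no restriction on $p$. This generality matters for the following application, because stabilizers are often not smooth.

\begin{corollary}
\label{orbits}
Suppose that $\dim X\le 2$. Let an affine $K$-group scheme $H$ of finite type act on a separated $K$-scheme $Y$, and let $y\in Y(K)$ be a point whose stabilizer satisfies the hypothesis of Theorem \ref{main}. Then the points of $Y(K)$ which are $H(K_v)$-conjugate to $y$ for every $v$ form finitely many $H(K)$-orbits.
\end{corollary}

For example, this applies to the conjugacy class of any regular element of a connected reductive group, semisimple or not, since the reduced identity component of its geometric centralizer is commutative \cite{Spr}.

We also obtain a result in every dimension. A smooth connected affine group is {\em quasi-reductive} if it has no nontrivial split unipotent normal subgroup. Let $G$ be smooth and affine with $G^0$ solvable. The quotient of $G^0$ by its maximal split unipotent normal subgroup is a central extension of a wound unipotent group by a torus (Lemma \ref{structure}). We call this unipotent group the {\em wound quotient} of $G$. A smooth connected unipotent group is {\em strongly wound} if every $K_s$-morphism to it from an open subscheme of $\PP^1$ is constant. This is the same as having no nontrivial unirational subgroup, over $K_s$ or equivalently over $K$ \cite{Ros2}. Forms of $\Ga$ of positive genus, and iterated extensions of them, are examples.

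\begin{theorem}
\label{alldim}
Let $X$ have any dimension. If $G$ is a smooth affine $K$-group such that $G^0$ is solvable and the wound quotient of $G$ is strongly wound, then $\lambda_G$ has finite fibers.
\end{theorem}

Both theorems follow from a statement of Hermite--Minkowski type, in which local triviality is weakened to unramifiedness at almost all places. The terms ``small chart'' and ``unramified'' are explained at the end of this introduction.

\begin{theorem}
\label{unramified}
Let $G$ be a solvable quasi-reductive $K$-group. Suppose either that $\dim X\le2$ or that the wound quotient of $G$ is strongly wound. Then the following hold for every small chart $X_0\subset X$.
\begin{itemize}
\item[(i)] Every class in $\HH^1(K,G)$ which is unramified on $X_0$ is the generic fiber of a torsor over $X_0$.
\item[(ii)] Only finitely many such classes have prescribed localizations at the prime divisors in $X-X_0$.
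\end{itemize}
\end{theorem}

Part (ii) follows from (i) and an estimate for the poles of $p$-polynomials (\S\S\ref{secest}--\ref{secaffine}). The real difficulty is (i). An unramified class gives a torsor away from a subset of codimension two, but torsors under wound groups can be singular along that subset, and on a surface this can happen at every closed point. We show in \S\ref{secpurity} that a dense set of singularities forces the group to contain rational curves, and that on a surface all singularities come from the center. In \S\ref{seccycles} we parametrize the singularities by a finite $X_0$-scheme $E$, and we show that a configuration of them can be removed if the corresponding zero-cycle on $E$ is rationally trivial. The finite generation of $\CH_0(E)$ then completes the argument. Here the finiteness of the constant field is essential.

Two earlier lines of work are close to this argument. Bouthier, \v{C}esnavi\v{c}ius and Scavia \cite{BCS} prove purity theorems for torsors under {\em constant} groups, including strongly wound ones, by computing with principal parts of $p$-polynomials. Our groups vary over $X$ and purity may fail for them, but \S\ref{secpurity} is in the same spirit. The maps from products of rational curves which appear there are those studied in \cite{Ros2}. The link between unramified classes and zero-cycles is modeled on the theory of unramified $\HH^3$ of surfaces \cite{CSS, Kat}, which corresponds to one particular wound group.

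We do not treat non-solvable groups, and we do not prove Theorem \ref{main} when $\dim X\ge3$. In \S\ref{secpath} we show that the three-dimensional case, already for one commutative unipotent group, would imply that $\CH^2(X)/p$ is finite for every smooth projective threefold $X$ over a finite field. As far as we know, this consequence of Bass's finite generation conjecture is open. We also show there that $X$ cannot be replaced by an affine surface.

\bigskip
\noindent{\bf Notation and Conventions.} We fix $K$ and $X$ as above and put $d=\dim X\ge1$. We write $K_s$ and $\overline K$ for separable and algebraic closures of $K$, and $\cO_v$ for the valuation ring of $K_v$. The extension $K_v/K$ is separable. For a ring $R$ and a power $q$ of $p$, we write $R^{(q)}$ for the subring of $q$th powers. Cohomology is \'etale, except that torsors under non-smooth groups are fppf torsors.

A {\em chart} is a dense affine open subscheme $X_0=\Spec R\subset X$ which admits an \'etale map $(s_1,\dots,s_d)\colon X_0\to\A^d_{\F_p}$. We let $S$ be the finite set of prime divisors contained in $X-X_0$. A statement holds for {\em small} $X_0$ if it holds for all charts inside some dense open subset of $X$. Any finite diagram of smooth affine $K$-groups spreads out over small $X_0$, preserving smoothness, exactness, centrality, tori and connectedness of fibers. We denote the resulting group schemes by script letters. A class in $\HH^1(K,G)$ is {\em unramified on $X_0$} if its localization comes from $\HH^1(\cO_v,\cG)$ for every $v\notin S$.

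We use the following facts about a smooth connected unipotent group $U$ \cite[\S B.3]{CGP}. Its {\em cckp-kernel} is its maximal smooth connected central $p$-torsion subgroup, and is nontrivial if $U$ is. The group $U$ is wound if and only if its cckp-kernel is, and then the quotient by the cckp-kernel is wound. All of this is compatible with separable extension. We call a wound commutative $p$-torsion group {\em elementary}. Thus every wound group has a central series with elementary quotients. An elementary group $A$ is the kernel of a smooth homomorphism $F\colon\Ga^N\to\Ga$ \cite[Prop.\,B.1.13]{CGP}. For small $X_0$ we therefore have a sequence
\begin{equation}
\label{presentation}
0\longrightarrow\cA\longrightarrow\Ga^N\xrightarrow{\ F\ }\Ga\longrightarrow0
\end{equation}
which is exact for the \'etale topology on every $X_0$-scheme. Every homomorphism $A\to\Ga$ extends to $\Ga^N$ \cite[Ch.\,IV, \S3.6]{DG}. Finally, a $K$-group scheme of finite type has finitely many $K_s$-points if and only if its maximal smooth connected subgroup is trivial \cite[Lem.\,C.4.1]{CGP}.

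\section{Poles of $p$-polynomials}
\label{secest}

In this section we bound the poles of $x$ in terms of those of $\Psi(x)$, for a $K$-homomorphism $\Psi\colon\Ga^N\to\Ga^M$. We do this first along divisors and then in codimension two.

Let $q_j$ be the degree of $\Psi$ in the variable $x_j$, and let $c_j\in K^M$ be the coefficient of $x_j^{q_j}$. Put
\[
P(x)=\sum_j c_jx_j^{q_j},\qquad L=\Psi-P,\qquad q=\max_j q_j .
\]
We say that $\Psi$ is {\em reduced} if every variable occurs in it and $P$ is injective on $K^N$. The following lemma goes back to Tits; compare \cite[\S B.1]{CGP}.

\begin{lemma}
\label{reduced}
If $\ker\Psi$ contains no $K$-subgroup isomorphic to $\Ga$, then $\Psi$ becomes reduced after composition with an automorphism of $\Ga^N$.
\end{lemma}

\begin{proof}
Choose coordinates which minimize $\sum q_j$. Every variable occurs, since otherwise $\ker\Psi$ contains a coordinate axis. Suppose that $P(w)=0$ with $w\ne0$. Among the indices with $w_i\neq0$, choose $i$ with $q_i$ maximal. Substitute $w_ix_i$ for $x_i$, and substitute $x_j+w_jx_i^{q_i/q_j}$ for $x_j$ whenever $j\ne i$ and $w_j\ne0$. The coefficient of $x_i^{q_i}$ becomes $P(w)=0$, so the degree in $x_i$ drops. The other degrees are unchanged, which is a contradiction.
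\end{proof}

In particular, we always take the map $F$ in (\ref{presentation}) to be reduced. For the rest of this section $\Psi$ is reduced and $X_0$ is small.

The map $\bigoplus_jR^{(q_j)}\to R^M$, $(y_j)\mapsto\sum c_jy_j$, is a generically injective map of finite free $R^{(q)}$-modules. Since $X_0$ is small, it has an $R^{(q)}$-linear retraction $(r_j)$. Let $R'$ be an ind-\'etale $R$-algebra or one of the fields $K_v$. Then $R'^{(q_j)}=R^{(q_j)}\otimes_{R^{(q)}}R'^{(q)}$, and likewise for $R'$ itself, so the $r_j$ extend to $R'$. Taking $q_j$th roots, we obtain additive maps $\rho=(\rho_j)\colon R'^M\to R'^N$, functorial in $R'$, such that
\begin{equation}
\label{rho}
\rho\circ P={\rm id},\qquad \rho_j(f^qg)=f^{q/q_j}\rho_j(g)\quad(f\in R').
\end{equation}
We put $\theta=-\rho\circ L$, so that $\rho\circ\Psi=1-\theta$.

Fix a prime divisor $v$ of $X$. For a vector $g$ with entries in $K_v$, let $|g|$ be the largest order of pole of its entries (zero if they are integral). For $x\in K_v^N$ put $\|x\|=\max_jq_j|x_j|$.

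\begin{lemma}
\label{divest}
There is a constant $c$, depending on $v$, such that for all $g\in K_v^M$ and $x\in K_v^N$,
\[
\|\rho g\|\le|g|+c,\qquad |\Psi x|\le\|x\|+c,\qquad\|\theta x\|\le\|x\|/p+c,\qquad\|x\|\le\max(\|\rho\Psi x\|,2c).
\]
In particular, $x$ remains bounded if $\Psi x$ does.
\end{lemma}

\begin{proof}
The first inequality holds because the $r_j$ are linear maps between finite-dimensional vector spaces over the complete field $K_v^{(q)}$. The second is clear. The third follows from the first, since $L$ has degree at most $q_j/p$ in $x_j$. The last follows from the third and the identity $x=\rho\Psi x+\theta x$.
\end{proof}

Now let $y\in X_0$ be a point of codimension two. Let $\cO$ be the strict henselization of $X_0$ at $y$, with regular parameters $t_1,t_2$, and put
\[
H_y=\HH^2_{(t_1,t_2)}(\cO)=\HH^1(\Spec\cO-\{y\},\Ga).
\]
The maps $\Psi$, $P$, $L$ and $\rho$ are maps of \'etale sheaves, so they act on powers of $H_y$. For $g\in H_y$, let $\ord(g)$ be the least $n\ge0$ with $t_1^ng=t_2^ng=0$. Define $|g|$ and $\|x\|$ as before, with $\ord$ in place of the order of pole.

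\begin{lemma}
\label{pointest}
\begin{itemize}
\item[(i)] For all $x\in H_y^N$ we have $\|x\|\le|\Psi x|+2q$.
\item[(ii)] If $d=2$, then the kernel of $\Psi$ on $H_y^N$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Multiplication by an element of $\cO$ does not increase $\ord$, and $\ord(g^p)\le p\ord(g)$. Hence $|Lx|\le\|x\|/p$. If $t_1^{qm}$ and $t_2^{qm}$ kill $g\in H_y^M$, then by (\ref{rho}) the elements $t_1^{qm/q_j}$ and $t_2^{qm/q_j}$ kill $\rho_jg$. Hence $\|\rho g\|\le|g|+q$. Since $x=\rho(\Psi x-Lx)$, we get $\|x\|\le\max(|\Psi x|,\|x\|/p)+q$, and (i) follows.

(ii) The ring $\cO$ contains its residue field $\overline{\F}_p$. By (i), the kernel lies in a finite-dimensional $\overline{\F}_p$-subspace of $H_y^N$, in which it is cut out by $p$-polynomials. If it were infinite, it would contain a copy of $\Ga$ over $\overline{\F}_p$. We would then have a nonzero additive polynomial $x(\lambda)$, with coefficients in $H_y^N$, such that $\Psi(x(\lambda))=0$. Let $m=\max_jq_j\deg x_j(\lambda)$, and let $x'_j$ be the coefficient of $\lambda^{m/q_j}$ in $x_j(\lambda)$ (zero if there is no such term). Then $x'\ne0$, and the coefficient of $\lambda^m$ in $\Psi(x(\lambda))$ is $P(x')$. This is nonzero because $\rho P={\rm id}$, a contradiction.
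\end{proof}

We will need these groups in families. Let $k$ be a field and $Y$ a smooth affine $k$-surface with \'etale coordinates $s_1,s_2$. Let $a\colon E\to Y$ be a morphism from an affine $k$-scheme, with graph $\Gamma\subset Y\times_kE$. For a smooth commutative $Y$-group $\cA$, put
\[
\cH(E,\cA)=\HH^2_\Gamma(Y\times_kE,\cA).
\]
This is contravariant in $E$; we write $\tau_e$ for the pullback of a class $\tau$ to a point $e$. Put $t_i=s_i-a^*s_i$. Then $\Gamma$ is open and closed in $\{t_1=t_2=0\}$, and the completion of $Y\times_kE$ along $\Gamma$ has coordinate ring $\cO(E)[[t_1,t_2]]$. It follows that
\begin{equation}
\label{family}
\HH^i_\Gamma(Y\times_kE,\Ga)=0\quad(i\ne2),\qquad\cH(E,\Ga)=\bigoplus_{i,j\ge1}\cO(E)\,t_1^{-i}t_2^{-j}.
\end{equation}
The elements of order at most $n$ are those involving only $i,j\le n$. Suppose that $\Psi$ has coefficients in $\cO(Y)$ and that $g\in\cH(E,\Ga)^M$. Then the equation $\Psi(x)=g$, for $x$ with entries of order at most $n$, is a system of polynomial equations in the coefficients of $x$. Its solutions are therefore represented by a closed subscheme of $E\times\A^{Nn^2}$.

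\section{Torsors over a chart}
\label{secaffine}

The goal of this section is the following proposition, which holds in every dimension. It shows that part (ii) of Theorem \ref{unramified} follows from part (i).

\begin{proposition}
\label{hermite}
Let $G$ be a solvable quasi-reductive $K$-group. For small $X_0$, the map $\HH^1(X_0,\cG)\to\prod_{v\in S}\HH^1(K_v,G)$ has finite fibers.
\end{proposition}

We begin with elementary groups. By (\ref{presentation}), we have $\HH^1(Y,\cA)=\cO(Y)/F(\cO(Y)^N)$ for every affine $X_0$-scheme $Y$.

\begin{lemma}
\label{elemfinite}
Let $A$ be elementary and $X_0$ small. For each $v\in S$, let $B_v\subset K_v$ be a bounded subset. Then only finitely many classes in $\HH^1(X_0,\cA)$ have, for every $v\in S$, a localization which is represented by an element of $B_v$.
\end{lemma}

\begin{proof}
Let $g\in R$ represent such a class, and put $x=\rho g$. The same class is represented by
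\[
g'=g-F(x+\theta x+\dots+\theta^{n-1}x)\in R,
\]
and $\rho g'=\theta^nx$. By Lemma \ref{divest}, for large $n$ we have $\|\rho g'\|\le2c+1$ at every $v\in S$, where $c$ does not depend on $g$.

For $v\in S$, write $g'=F(z)+b$ with $z\in K_v^N$ and $b\in B_v$. Then $\rho F(z)=\rho g'-\rho b$ is bounded independently of $g$. By Lemma \ref{divest} so is $z$, and hence so is $g'$. Thus $g'$ lies in $\HH^0(X,\cO_X(m\sum_{v\in S}v))$ for some $m$ independent of $g$. This set is finite because $X$ is projective over $\F_p$.
\end{proof}

\begin{lemma}
\label{bounded}
Let $U$ be a wound unipotent $K$-group, and let $U'$ be the twist of $U_{K_v}$ by a $U$-torsor over $K_v$. Then every regular function on $U'$ is bounded on $U'(K_v)$.
\end{lemma}

\begin{proof}
The cckp-kernel $A$ of $U$ is central, so it is unchanged by twisting. The map $U'\to U'/A$ is an $A$-torsor over an affine scheme. Hence $U'\simeq\{(u,z):F(z)=g(u)\}\subset(U'/A)\times\Ga^N$ as a scheme, for some regular function $g$ on $U'/A$. By induction on the dimension, all functions on $U'/A$ are bounded on $K_v$-points. Then $z$ is bounded too, by Lemma \ref{divest}.
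\end{proof}

\begin{proof}[Proof of Proposition $\ref{hermite}$]
First let $G=U$ be wound, with cckp-kernel $A$ and quotient $Q=U/A$. By induction on the dimension, the classes in a given fiber have finitely many images in $\HH^1(X_0,\cQ)$. It therefore suffices to count the classes $\xi$ which have the same localizations and the same image as a given $\xi_0$. Since $\cA$ is central, $\xi=a\cdot\xi_0$ for some $a\in\HH^1(X_0,\cA)$.

For $v\in S$, let $U'$ and $Q'$ be the twists of $U$ and $Q$ by the localization of $\xi_0$. The localization of $a$ fixes that of $\xi_0$, so it lies in the image of the connecting map $Q'(K_v)\to\HH^1(K_v,A)$ \cite[Ch.\,I, \S5.7]{Ser}. Let $g$ be a regular function on $Q'$ which defines the $A$-torsor $U'\to Q'$. Then this image is represented by the set $g(Q'(K_v))$, which is bounded by Lemma \ref{bounded}. By Lemma \ref{elemfinite} there are finitely many possibilities for $a$.

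In general $G$ is a central extension of a wound group by a torus $T$ (Lemma \ref{structure}), so it remains to show that $\HH^1(X_0,\cT)$ is finite for small $X_0$. We use the usual argument, as in \cite{RR1, RR3}. Let $X_1\to X_0$ be a connected finite \'etale Galois cover, with group $\Delta$, which splits $\cT$. The groups $\cO(X_1)^\times$ and $\Pic(X_1)$ are finitely generated, by the theorems of Roquette \cite{Kah}. Removing from $X_0$ the images of finitely many divisors, we get $\Pic(X_1)=0$, and this persists on smaller charts. Then $\HH^1(X_0,\cT)=\HH^1(\Delta,\cT(X_1))$ is finite.
\end{proof}

\section{Purity and its failure}
\label{secpurity}

In this section we study the obstruction to extending a torsor across a subset of codimension two. For a point $y\in X_0$ of codimension at least two, let $\Phi_y(\cG)$ be the set of isomorphism classes of $\cG$-torsors over the punctured spectrum of the strict henselization at $y$.

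\begin{definition}
A smooth affine $K$-group $G$ is {\em pure} if, for small $X_0$, the set $\Phi_y(\cG)$ is trivial for every $y\in X_0$ of codimension at least two.
\end{definition}

Tori are pure, because the punctured spectrum of a regular local ring has trivial Picard group. An extension of pure groups is pure. Purity may be checked after a finite separable extension of $K$, since this replaces a small chart by a finite \'etale cover. If $A$ is elementary, then (\ref{presentation}) shows that $\Phi_y(\cA)=0$ when $y$ has codimension at least three, and that
\begin{equation}
\label{phi}
\Phi_y(\cA)=\ker\big(F\colon H_y^N\to H_y\big)
\end{equation}
when $y$ has codimension two.

\begin{lemma}
\label{extend}
A class in $\HH^1(K,G)$ which is unramified on $X_0$ extends to a $\cG$-torsor over $X_0-\Sigma$ for some closed subset $\Sigma$ of codimension at least two. Such a torsor extends over $X_0$ if it is trivial on the punctured strict henselization at every point of $\Sigma$. If $G$ is pure and $X_0$ is small, then every $\cG$-torsor over $X_0-\Sigma$ extends over $X_0$.
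\end{lemma}

\begin{proof}
The class extends over a dense open subset. At each of the finitely many remaining prime divisors $v$ of $X_0$, it extends over $\cO_{X,v}$ by gluing with a torsor over $\cO_v$ \cite[\S6.2, Prop.\,D.4]{BLR}. Spreading out gives the first assertion.

Suppose that the torsor is trivial on the punctured strict henselization at a generic point $y$ of $\Sigma$. Then it is trivial off $\Sigma$ on an \'etale neighborhood of $y$, so it extends over that neighborhood. The descent datum also extends, because maps from a regular scheme to an affine scheme extend across subsets of codimension two. Hence the torsor extends across $y$. The second assertion is only needed for finite $\Sigma$, where this proves it; in general, both it and the third follow by Noetherian induction, the hypothesis at a point being read for the torsor extended so far.
\end{proof}

The next proposition is the key to this section. It turns a dense set of singularities into a rational curve.

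\begin{proposition}
\label{geninj}
Let $\Psi\colon\Ga^N\to\Ga^M$ be a $K$-homomorphism. Suppose that every $K_s$-morphism from an open subscheme of $\PP^1$ to $\ker\Psi$ is constant. Then, for small $X_0$, the map $\Psi$ is injective on $H_y^N$ for every point $y\in X_0$ of codimension two.
\end{proposition}

\begin{proof}
By Lemma \ref{reduced} we may assume that $\Psi$ is reduced. Fix a small chart, and call $y$ {\em bad} if $\Psi$ is not injective on $H_y^N$. We assume that the bad points are dense and derive a contradiction.

{\em Step 1: a family of singularities.} For each $y$ of codimension two, some $d-2$ of the coordinates $s_i$ form a separating transcendence basis of the residue field of $y$ over $\F_p$. After renumbering, we may assume that $s_3,\dots,s_d$ do so for a dense set of bad points. Let $k$ be a separable closure of $\F_p(s_3,\dots,s_d)$, and let $Y=X_0\times_{\A^{d-2}}\Spec k$. This is a smooth affine $k$-surface with \'etale coordinates $s_1,s_2$. Our bad points lift to $k$-points of $Y$, and for these points $H_y=\cH(\Spec k,\Ga)$. Replacing $Y$ by a connected component, we may assume that these $k$-points are dense in $Y$.

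For each of them choose a nonzero element of the kernel of $\Psi$. By Lemma \ref{pointest}(i), its entries have order at most $n=2q$. We thus obtain a set of $k$-points of the closed subscheme of $Y\times\A^{Nn^2}$ defined by $\Psi(x)=0$. The Zariski closure of this set is geometrically reduced, and one of its components dominates $Y$. Let $E$ be a smooth dense affine open subscheme of that component. Then $E\to Y$ is dominant, and there is a nonzero class $\tau\in\cH(E,\Ga)^N$ with $\Psi(\tau)=0$.

{\em Step 2: making the coefficients constant.} Let $K'$ be the function field of $Y$, which is separable algebraic over $K$. Let $\gamma$ be the generic point of the graph $\Gamma\subset Y\times_kE$. It lies over the generic point of $Y$, so it is a point of codimension two on the smooth $K'$-variety $E_{K'}$. By (\ref{family}), a function which does not vanish at $\gamma$ acts injectively on $\cH(E,\Ga)$. Hence $\tau$ remains nonzero in the local cohomology of $E_{K'}$ at $\gamma$. On $E_{K'}$, the coefficients of $\Psi$ are constants.

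Choose \'etale coordinates $z_1,\dots,z_e$ on $E_{K'}$ near $\gamma$. After renumbering, $z_3,\dots,z_e$ form a transcendence basis of the residue field of $\gamma$ over $K'$. Let $\Omega$ be a separable closure of $K'(z_3,\dots,z_e)$. By faithfully flat base change, $\tau$ gives a nonzero class at a closed point of a surface which is \'etale over $\A^2_\Omega$. The residue fields of closed points of $\A^2_\Omega$ are separably closed, so the \'etale map induces an isomorphism of completed local rings there. We obtain a closed point $\gamma'\in\A^2_\Omega$ and a nonzero element of $\HH^2_{\gamma'}(\A^2_\Omega,\cO)^N$ which is killed by $\Psi$.

{\em Step 3: a rational curve.} Let $\varphi_i(z_i)$ be the minimal polynomial over $\Omega$ of the $i$th coordinate of $\gamma'$. It is purely inseparable, so $\gamma'$ is the only point of $\{\varphi_1=\varphi_2=0\}$. Write $\Omega[z_i,1/\varphi_i]=\Omega[z_i]\oplus M_i$, where $M_i$ consists of the functions which vanish at $z_i=\infty$. The \v{C}ech complex gives an isomorphism
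\[
M_1\otimes_\Omega M_2\xrightarrow{\ \sim\ }\HH^2_{\gamma'}(\A^2_\Omega,\cO).
\]
The subspace $M_1\otimes M_2\subset\Omega(z_1,z_2)$ is stable under $p$th powers, so this isomorphism commutes with $\Psi$. Hence there is a nonzero $f\in(M_1\otimes M_2)^N$ with $\Psi(f)=0$ as a vector of rational functions.

Choose $c\in\Omega$ such that $f(z_1,c)$ is defined and nonzero. It vanishes at $z_1=\infty$, so it is a nonconstant $\Omega$-morphism from an open subscheme of $\PP^1$ to $\ker\Psi$. Since $\Omega$ is separable over $K_s$, this morphism spreads out over a smooth $K_s$-variety. Specializing at a general $K_s$-point gives a nonconstant $K_s$-morphism, contrary to hypothesis.
\end{proof}

\begin{corollary}
\label{purecor}
\begin{itemize}
\item[(i)] A strongly wound elementary group is pure.
\item[(ii)] Let $\psi\colon A\to B$ be a homomorphism from a smooth connected commutative affine $p$-torsion group to an elementary group. Suppose that $\ker\psi$ has finitely many $K_s$-points. Then $A$ is elementary, and for small $X_0$ all of the maps $\Phi_y(\cA)\to\Phi_y(\cB)$ are injective. In particular, $A$ is pure if $B$ is.
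\end{itemize}
\end{corollary}

\begin{proof}
For (i), apply Proposition \ref{geninj} to $F$ and use (\ref{phi}). In (ii), a copy of $\Ga$ in $A$ would lie in $\ker\psi$, so $A$ is wound. Embed $B$ in a vector group as in (\ref{presentation}), and extend $\psi$ to a homomorphism $\widetilde\psi$ on $\Ga^N\supset A$. Now apply Proposition \ref{geninj} to $\Psi=(F,\widetilde\psi)$, whose kernel is $\ker\psi$.
\end{proof}

We pass to noncommutative groups by means of commutators. In the next two proofs we freely replace $K$ by a finite separable extension.

\begin{proposition}
\label{cckp}
A wound unipotent group $U$ whose cckp-kernel $A$ is pure is itself pure. In particular, strongly wound groups are pure.
\end{proposition}

\begin{proof}
By induction on the dimension, it suffices to show that the cckp-kernel $A'$ of $U/A$ is pure. For $h\in U(K_s)$, the commutator with $h$ defines a homomorphism $c_h\colon A'\to A$ over $K_s$. Choose $h_1,\dots,h_m$ such that the $c_{h_i}$ have the same common kernel as all of the $c_h$. We may assume that $h_i\in U(K)$. Let $A''$ be the maximal smooth connected subgroup of this common kernel. The induced map $A'/A''\to A^m$ has finite kernel on $K_s$-points, so $A'/A''$ is pure by Corollary \ref{purecor}(ii).

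The preimage of $A''$ in $U$ is central, because $U(K_s)$ is dense in $U$. Its $p$th power map therefore induces a homomorphism $A''\to A$. A smooth connected subgroup of the kernel has a preimage in $U$ which is smooth, connected, central and $p$-torsion. That preimage is $A$, so the subgroup is trivial. Hence $A''$ is pure by Corollary \ref{purecor}(ii), and so is $A'$. The last assertion follows from Corollary \ref{purecor}(i).
\end{proof}

On a surface, all singularities are central.

\begin{proposition}
\label{center}
Suppose that $d=2$. Let $G$ be a solvable quasi-reductive group, and let $Z$ be its maximal smooth connected central subgroup. Then $G/Z$ is pure.
\end{proposition}

\begin{proof}
By Lemma \ref{structure}, $G$ has a central torus $T$ with $G/T$ wound. Since $T\subset Z$, the group $Q=G/Z$ is unipotent. Let $A$ be its cckp-kernel. The commutator defines a morphism $c\colon G\times A\to Z$ which is a homomorphism in the second variable. Its image generates a smooth connected $p$-torsion subgroup $B\subset Z$. This subgroup is unipotent, so it embeds in $G/T$, and hence it is elementary.

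Write $c_h=c(h,\cdot)$, and choose $h_1,\dots,h_m$ as in the previous proof. A smooth connected subgroup of the kernel of $\psi=(c_{h_i})\colon A\to B^m$ has central preimage in $G$, so it is trivial by the maximality of $Z$. By Corollary \ref{purecor}(ii), $A$ is elementary, so $Q$ is wound. Moreover, for small $X_0$ the map $\psi$ is injective on $\Phi_x(\cA)$ for every closed point $x\in X_0$. We will show that it is also zero. Then $A$ is pure, and Proposition \ref{cckp} finishes the proof.

Embed $A$ and $B$ in vector groups as in (\ref{presentation}). Each coordinate of $c$ lies in $K[G]\otimes_K\Hom(A,\Ga)$. It therefore has the form
\[
c(h,a)=\sum_{i,j}f_{ij}(h)\,a_j^{p^i},
\]
and we may assume that the $f_{ij}$ are regular on $\cG$. Let $(\cO,\mathfrak m)$ be the strict henselization at $x$, and fix $\tau\in\Phi_x(\cA)\subset H_x^N$. For $h\in\cG(\cO)$, the coordinates of $c_h(\tau)\in\Phi_x(\cB)$ are the sums $\sum f_{ij}(h)\tau_j^{p^i}$. For large $n$ these depend only on the image of $h$ in $\cG(\cO/\mathfrak m^n)$.

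The map $\cG(\cO)\to\cG(\cO/\mathfrak m^n)$ is surjective. Its target is the group of points of a connected $\overline{\F}_p$-group, an iterated extension of the fiber of $\cG$ by vector groups. On this group, $h\mapsto c_h(\tau)$ is a morphism to a finite-dimensional vector space. Its values lie in $\Phi_x(\cB)$, which is finite by Lemma \ref{pointest}(ii). So it is constant, and it vanishes at $h=1$. Taking $h=h_i$, we get $\psi(\tau)=0$.
\end{proof}

\section{Singularities and zero-cycles}
\label{seccycles}

Throughout this section $d=2$, and $Z$ is a commutative extension of a wound unipotent group $U$ by a torus $T$. Put
\[
D=\bigoplus_x\HH^2_x(X_0,\cZ),
\]
where $x$ runs over the closed points of $X_0$. A $\cZ$-torsor on the complement of a finite set has a boundary in $D$, which records its singularities. Let $D_0\subset D$ be the subgroup of boundaries of generically trivial torsors. Our goal is the following result.

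\begin{proposition}
\label{moving}
For small $X_0$ we have $D_0=D$.
\end{proposition}

We will use three known facts.
\begin{itemize}
\item[(a)] If $E$ is a scheme of finite type over $\F_p$, then $\CH_0(E)$ is finitely generated \cite[Thm.\,6.1]{KS}.
\item[(b)] If $Y$ is regular and Noetherian, $\cT$ is a $Y$-torus, and $\Gamma\subset Y$ is closed of codimension at least two, then $\HH^i_\Gamma(Y,\cT)=0$ for $i\le3$. This is purity for the Brauer group \cite[Thm.\,6.1]{Ces}. For a regular $X_0$-scheme $Y$ it gives $\HH^2_\Gamma(Y,\cZ)=\HH^2_\Gamma(Y,\cU)$, and we identify these two groups.
\item[(c)] A finite locally free morphism $f\colon Y'\to Y$ has a trace $f_*\cZ_{Y'}\to\cZ_Y$, for any smooth commutative affine $Y$-group $\cZ$. It commutes with base change, is additive for disjoint unions, and is the usual trace when $f$ is \'etale \cite[XVII, \S6.3]{SGA4}.
\end{itemize}

We use the notation $\cH(E,\cdot)$ of \S\ref{secest}, with $k=\F_p$ and $Y=X_0$. For a closed point $x$ with residue field $k(x)$, excision shows that the trace $\cH(\Spec k(x),\cU)\to\HH^2_x(X_0,\cU)$ is an isomorphism. We first construct a scheme which parametrizes all singularities.

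\begin{lemma}
\label{parameter}
For small $X_0$ there are a finite $X_0$-scheme $E$ with $\CH_0(E)=0$ and a class $\tau\in\cH(E,\cU)$ with the following property. For every closed point $x\in X_0$, every element of $\cH(\Spec k(x),\cU)$ equals $\tau_e$ for some $k(x)$-point $e$ of $E$ over $x$.
\end{lemma}

\begin{proof}
We first construct an affine quasi-finite $X_0$-scheme $E$ with the last property, by induction on $\dim U$. If $U=0$, take $E=X_0$. Otherwise let $A$ be the cckp-kernel of $U$, and let $(E',\tau')$ be a solution for $U'=U/A$. Let $\cW$ be the pushout of $\cU$ along $\cA\hookrightarrow\Ga^N$. There are exact sequences
\[
0\to\Ga^N\to\cW\to\cU'\to0,\qquad0\to\cU\to\cW\to\Ga\to0,
\]
and the composite $\Ga^N\to\cW\to\Ga$ is $F$. By (\ref{family}), for every affine $X_0$-scheme $I$ they give exact sequences
\begin{gather*}
\cH(I,\Ga)^N\to\cH(I,\cW)\to\cH(I,\cU')\to0,\\
0\to\cH(I,\cU)\to\cH(I,\cW)\to\cH(I,\Ga).
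\end{gather*}
Lift $\tau'$ to $w\in\cH(E',\cW)$, and let $g\in\cH(E',\Ga)$ be the image of $w$. Let $n$ be $2q$ plus the order of $g$. Let $E\subset E'\times\A^{Nn^2}$ be the scheme of solutions $z$ of $F(z)=g$ with entries of order at most $n$. For the tautological solution $z$ over $E$, the class $\tau=w-z$ lies in $\cH(E,\cU)$. The fibers of $E\to E'$ over $\overline{\F}_p$-points are finite by Lemma \ref{pointest}(ii), so $E$ is quasi-finite over $X_0$.

Now let $\sigma\in\cH(\Spec k(x),\cU)$. Its image in $\cH(\Spec k(x),\cU')$ is $\tau'_{e'}$ for some $e'$. Hence $w_{e'}-\sigma$ is the image of some $z\in\cH(\Spec k(x),\Ga)^N$, and $F(z)=g_{e'}$. By Lemma \ref{pointest}(i), the entries of $z$ have order at most $n$. So $e=(e',z)$ is a $k(x)$-point of $E$, and $\tau_e=\sigma$.

The property just proved is preserved when we shrink $X_0$ and restrict $E$. A quasi-finite morphism is finite over a dense open subset of its target, so we may assume that $E$ is finite over $X_0$. By (a), $\CH_0(E)$ is generated by finitely many closed points. Remove their images from $X_0$. Since $\CH_0$ is surjective under restriction to open subschemes, we then have $\CH_0(E)=0$, and the same holds over every smaller chart.
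\end{proof}

For a closed point $e$ of an $E$-scheme of finite type, let $[e]\in D$ be the trace of $\tau_e$ along $X_0\times\Spec k(e)\to X_0$. This defines a homomorphism from zero-cycles to $D$ which commutes with pushforward to $E$. By Lemma \ref{parameter}, the zero-cycles on $E$ surject onto $D$. Since $\CH_0(E)=0$, Proposition \ref{moving} follows from Lemma \ref{rational} below. To prove that lemma we need a form of homotopy invariance.

\begin{lemma}
\label{homotopy}
Let $C\subset X_0$ be a closed curve. Then the pullback
\[
\HH^2_C(X_0,\cZ)\longrightarrow\HH^2_{C\times\PP^1}(X_0\times\PP^1,\cZ)
\]
is surjective.
\end{lemma}

\begin{proof}
Let $\pi\colon X_0\times\PP^1\to X_0$ be the projection. We have $R\pi_*\Ga=\Ga$. By (\ref{presentation}) and d\'evissage, $R\pi_*\cU=\cU$. We also have $\pi_*\cT=\cT$, and $R^1\pi_*\cT$ is the locally constant sheaf $\Lambda$ of cocharacters of $\cT$. Finally $R^2\pi_*\cT=0$. Indeed, let $\cO$ be a strictly henselian regular local ring with fraction field $K'$. Then ${\rm Br}(\PP^1_\cO)$ injects into ${\rm Br}(\PP^1_{K'})={\rm Br}(K')$, so a class is detected on a section, and ${\rm Br}(\cO)=0$.

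Thus, in degrees at most two, the cone of $\cZ\to R\pi_*\cZ$ has the single cohomology sheaf $\Lambda$, in degree one. The cokernel of our map therefore injects into $\HH^1_C(X_0,\Lambda)$. This group vanishes, because $X_0$ is normal and so $\Lambda$ is the direct image of its restriction to $X_0-C$.
\end{proof}

\begin{lemma}
\label{rational}
Let $C'$ be the normalization of an integral closed curve in $E$, and let $h$ be a nonzero rational function on $C'$. Then $[{\rm div}(h)]\in D_0$.
\end{lemma}

\begin{proof}
We first reduce to the case in which all zeros and poles of $h$ on $C'$ are simple. The curve $C'$ is affine, and by Chebotarev's theorem every class in $\Pic(C')$ contains infinitely many closed points. Write ${\rm div}(h)=\sum\epsilon_ic_i$ with $\epsilon_i=\pm1$, allowing repetitions. Choose distinct closed points $c_i'$, different from all of the $c_j$, with $c_i'$ linearly equivalent to $c_i$. Then
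\[
{\rm div}(h)=\sum_i\epsilon_i(c_i-c_i')+\sum_i\epsilon_ic_i'
\]
is a combination of principal divisors of the required kind.

We may assume that $h$ is nonconstant. Let $\overline{C}{}'$ be the smooth compactification of $C'$, so that $h\colon\overline{C}{}'\to\PP^1$ is finite and flat. The map $C'\to X_0$ is finite. Hence its image $C$ is a closed curve in $X_0$, and its graph $\Gamma$ is closed in $X_0\times\overline{C}{}'$. By excision and (b), the pullback of $\tau$ to $C'$ is a class in $\HH^2_\Gamma(X_0\times\overline{C}{}',\cZ)$. Enlarge its support to $C\times\overline{C}{}'$ and take the trace along $1\times h$. We obtain
\[
\sigma\in\HH^2_{C\times\PP^1}(X_0\times\PP^1,\cZ).
\]

The fiber $h^{-1}(0)$ is the disjoint union of the reduced points $c\in C'$ with $h(c)=0$ and a scheme supported outside $C'$. Over the latter our class vanishes, because $\Gamma$ does not meet it. By (c), the restriction of $\sigma$ to $X_0\times\{0\}$ is therefore the image of $\sum_{h(c)=0}[c]$ in $\HH^2_C(X_0,\cZ)$. The same holds at $\infty$, and the two restrictions agree by Lemma \ref{homotopy}.

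Let $\Sigma\subset C$ be the image of the support of ${\rm div}(h)$. We have shown that $[{\rm div}(h)]$ is killed by the second map in the exact sequence
\[
\HH^1_{C-\Sigma}(X_0-\Sigma,\cZ)\longrightarrow\HH^2_\Sigma(X_0,\cZ)\longrightarrow\HH^2_C(X_0,\cZ).
\]
So it is the boundary of a $\cZ$-torsor over $X_0-\Sigma$ which is trivial away from $C$.
\end{proof}

\section{Finiteness of $\Sha_X(G)$}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem $\ref{unramified}$]
By Proposition \ref{hermite}, it suffices to prove (i). If $d=1$, then $G$ is trivially pure. If the wound quotient is strongly wound, then $G$ is pure by Lemma \ref{structure} and Proposition \ref{cckp}. In both cases (i) follows from Lemma \ref{extend}.

So let $d=2$. Let $Z$ be the maximal smooth connected central subgroup of $G$, and put $Q=G/Z$. By Lemma \ref{structure}, $Z$ is an extension of a wound group by a torus. Take $X_0$ small enough for Propositions \ref{center} and \ref{moving}. An unramified class extends to a $\cG$-torsor $\xi$ over $X_0-\Sigma$, where $\Sigma$ is finite. The induced $\cQ$-torsor extends over $X_0$, because $Q$ is pure.

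For a closed point $x$, let $\cO^h_x$ be the henselization at $x$, and let $V_x$ be its punctured spectrum. The residue field is finite and our groups have connected fibers. By Lang's theorem and Hensel's lemma, all $\cQ$-torsors and all $\cZ$-torsors over $\cO^h_x$ are therefore trivial. This has two consequences. First, for $x\in\Sigma$ the restriction of $\xi$ to $V_x$ is induced by a $\cZ$-torsor $\zeta_x$. Second, the boundary map $\HH^1(V_x,\cZ)\to\HH^2_x(X_0,\cZ)$ is injective.

By Proposition \ref{moving}, there is a generically trivial $\cZ$-torsor $\zeta$, on the complement of a finite set $\Sigma'\supset\Sigma$, whose boundary is the sum of the boundaries of the $\zeta_x$. Then $\zeta|_{V_x}\simeq\zeta_x$ for $x\in\Sigma$, and $\zeta|_{V_x}$ is trivial for $x\notin\Sigma$. Since $\cZ$ is central, we may form the $\cG$-torsor $\zeta^{-1}\cdot\xi$ over $X_0-\Sigma'$. It has the same generic fiber as $\xi$. It is trivial over $V_x$ for $x\in\Sigma$, and it extends over $\cO^h_x$ for $x\in\Sigma'-\Sigma$. By Lemma \ref{extend}, it extends over $X_0$.
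\end{proof}

\begin{proof}[Proof of Theorems $\ref{main}$ and $\ref{alldim}$]
The hypotheses of each theorem are preserved by twisting $G$ by a $G$-torsor. Twisting identifies any nonempty fiber of $\lambda_G$ with the Tate--Shafarevich set of the twisted group. So it suffices to show that $\Sha_X(G)$ is finite.

We reduce to smooth groups as in \cite[\S6.1]{Con}. Let $G'$ be the maximal smooth closed subgroup of $G$, and let $Y$ be a $G$-torsor which has a point over every $K_v$. Let $Y'\subset Y$ be the maximal geometrically reduced closed subscheme. It has the same points as $Y$ over every separable extension of $K$ \cite[Lem.\,C.4.1]{CGP}, and in particular over $K_s$ and each $K_v$. Hence $Y'$ is an everywhere locally trivial $G'$-torsor which induces $Y$. Thus $\Sha_X(G')$ surjects onto $\Sha_X(G)$, and we may assume that $G$ is smooth.

Let $\Delta=G/G^0$. The set $\Sha_X(\Delta)$ is finite by Lemma \ref{etale}. Twisting by elements of $\Sha_X(G)$, we are reduced to showing that the kernel of $\Sha_X(G)\to\Sha_X(\Delta)$ is finite. This kernel is the image of the set $\Xi$ of classes in $\HH^1(K,G^0)$ whose localization at every $v$ lies in the image of the connecting map $\Delta(K_v)\to\HH^1(K_v,G^0)$.

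Take $X_0$ small. Then $\Delta$ extends to a finite \'etale $X_0$-group, so $\Delta(K_v)=\Delta(\cO_v)$ for $v\notin S$. Hence the elements of $\Xi$ are unramified on $X_0$. Since each $\Delta(K_v)$ is finite, they have only finitely many localizations at $S$.

Let $N$ be the maximal split unipotent normal subgroup of $G^0$. By Theorem \ref{unramified}(ii), the image of $\Xi$ in $\HH^1(K,G^0/N)$ is finite. Every twist of $N$ by a $G^0$-torsor is split over $K_s$, hence over $K$ \cite[Thm.\,B.3.4]{CGP}, and so has trivial $\HH^1$. Therefore $\HH^1(K,G^0)\to\HH^1(K,G^0/N)$ is injective, and $\Xi$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{orbits}$]
Let $G$ be the stabilizer of $y$. If $y'$ is everywhere locally conjugate to $y$, then the transporter from $y$ to $y'$ is a $G$-torsor whose class lies in $\Sha_X(G)$. Suppose that the transporters to $y'$ and $y''$ are isomorphic. An isomorphism between them is given by left multiplication by an element of $H(K)$, and this element carries $y'$ to $y''$. Now apply Theorem \ref{main}.
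\end{proof}

\section{Pathologies and threefolds}
\label{secpath}

In this section we explain two of the hypotheses of Theorem \ref{main}. In the Properness Conjecture for reductive groups one may use the prime divisors of an affine model of $K$. For wound groups this is impossible on curves, by \cite[\S5]{Ros1}. One might hope that on a surface the affine curves, which approach the boundary, would be enough to control it. The following example shows that they are not.

\begin{example}
Let $p>2$, let $K=\F_p(s,t)$, and let $A$ be the kernel of
\[
F=z+st\,z^p+\sum_{a=0}^{p-1}s^ax_a^p+\sum_{b=1}^{p-1}t^by_b^p .
\]
The coefficients of the principal part are linearly independent over $K^{(p)}$, so $F$ is reduced and $A$ is elementary. We claim that infinitely many classes in $\HH^1(K,A)$ are trivial at every prime divisor $v$ of $\A^2$.

One of $s,t$ is a $p$-basis of the residue field of $v$, so $F$ is surjective over that field. By Hensel's lemma it is surjective over $\cO_v$. Thus the class of every $g\in\F_p[s,t]$ is trivial at $v$.

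Let $W\subset\F_p[s,t]$ be the span of the monomials $s^it^j$ with $(i,j)\equiv(2,1)\pmod p$. This congruence class does not occur among the coefficients of $F$, so we may choose $\rho$ with $\rho(W)=0$. Suppose that $F(x)\in W$ for some $x$ with entries in $K$. Then $\rho F(x)=0$, and Lemma \ref{divest} at the line at infinity bounds the degree of $F(x)$. So the map $W\to\HH^1(K,A)$ has finite kernel, while $W$ is infinite.
\end{example}

We turn to the restriction on the dimension. Regard the space $Z\Omega^2_K$ of closed $2$-forms as a $K$-vector space through Frobenius. The Cartier operator $C\colon Z\Omega^2_K\to\Omega^2_K$ is then linear and surjective, while the inclusion $\iota$ is $p$-linear. So $\iota-C$ is a smooth homomorphism between the associated vector groups, and its kernel $V$ is a smooth commutative unipotent $K$-group. Over the separable closure of $K$ or of $K_v$, the points of $V$ are the logarithmic $2$-forms. Hence $\HH^1(K,V)=\HH^1(K,\Omega^2_{\log})$, and likewise over each $K_v$.

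\begin{proposition}
Let $X$ be a smooth projective threefold over a finite field. If $\Sha_X(V)$ is finite, then $\CH^2(X)/p$ is finite.
\end{proposition}

\begin{proof}
Let $\mathcal{F}$ be the Zariski sheaf associated to $Y\mapsto\HH^1(Y,\Omega^2_{\log})$. By the Gersten resolutions of Gros and Suwa \cite{GS}, the group $\HH^0(X,\mathcal F)$ injects into $\HH^1(K,V)$, and $\HH^2_{\rm Zar}(X,\Omega^2_{\log})=\CH^2(X)/p$. The Leray spectral sequence gives an exact sequence
\[
\HH^0(X,\mathcal F)\longrightarrow\CH^2(X)/p\longrightarrow\HH^2(X,\Omega^2_{\log}),
\]
whose last term is finite \cite{Mil}. It therefore suffices to show that $\HH^0(X,\mathcal F)\subset\Sha_X(V)$.

Let $\alpha\in\HH^0(X,\mathcal F)$. Given a prime divisor $v$, choose a smooth projective surface $Y$ mapping birationally onto it. The pullback of $\alpha$ to $Y$ is an everywhere unramified class in $\HH^1(k(v),\Omega^2_{\log})$. It vanishes by Kato's Hasse principle for surfaces over finite fields \cite{Kat}. Finally, the map $\HH^1(\cO_v,\Omega^2_{\log})\to\HH^1(k(v),\Omega^2_{\log})$ is injective, because the inverse Cartier operator is topologically nilpotent on the forms which restrict to zero over $k(v)$. So $\alpha$ is trivial over $K_v$.
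\end{proof}

\appendix

\section{Solvable groups and finite groups}

The two lemmas below are well known. We include their short proofs.

\begin{lemma}
\label{structure}
Let $G$ be a smooth connected solvable affine $K$-group, and let $N$ be its maximal split unipotent normal subgroup. Then $G/N$ is quasi-reductive, and it is a central extension of a wound unipotent group by a torus.
\end{lemma}

\begin{proof}
An extension of split unipotent groups is split, so $G/N$ is quasi-reductive, and we may assume that $N=1$. The derived group $G'$ is unipotent. Its maximal split subgroup is normal in $G$ \cite[Thm.\,B.3.4]{CGP}, so $G'$ is wound. Tori act trivially on wound groups \cite[Prop.\,B.4.4]{CGP}, so a maximal torus $T$ centralizes $G'$. The centralizer of $T$ also surjects onto the commutative group $G/G'$. Hence $T$ is central, and $G/T$ is unipotent.

Let $W$ be the maximal split subgroup of $G/T$. Over $K_s$, the group $\Ext^1(W,\Gm)$ embeds in $\Pic(W)=0$ (see \cite[\S1]{Ros1}), and $\Hom(W,\Gm)=0$. So $W$ lifts uniquely to a subgroup of $G$, first over $K_s$ and then, by uniqueness, over $K$. The lift is normal, again by uniqueness. Therefore $W=1$.
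\end{proof}

\begin{lemma}
\label{etale}
If $\Delta$ is a finite \'etale $K$-group, then $\Sha_X(\Delta)$ is finite.
\end{lemma}

\begin{proof}
Let $K'/K$ be a finite Galois extension which splits $\Delta$. We show that every class in $\Sha_X(\Delta)$ dies over $K'$, and so comes from the finite set $\HH^1(\Gal(K'/K),\Delta(K'))$. Replacing $X$ by its normalization in $K'$, we may assume that $\Delta$ is constant.

By Zariski--Nagata purity, a locally trivial torsor extends to a finite \'etale cover of a chart $X_0$. This cover splits over the generic point of every prime divisor, and hence over the regular locus of that divisor. Every closed point of $X_0$ is a regular point of some prime divisor, so the cover splits at every closed point. By Chebotarev's theorem it is trivial.
\end{proof}

\end{document}
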